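\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cev}[1]{C_{\mathrm{ev}}^{#1,\alpha}}

\begin{document}

\title[Transonic shocks with an external force]{A Short Proof of the Structural
Stability of Transonic Shocks with an External Force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weng and Yang proved that a transonic shock in a flat two-dimensional nozzle,
held in place by an external force, persists under small perturbations of the
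exit pressure. We derive their theorem, with the same regularity and estimates
and with uniqueness in a larger class, from the ordinary inverse function
theorem. The streamlines are labelled by their heights at the exit, and the
transverse momentum equation is solved by a potential. The problem then takes
the form of an equation for a smooth map between H\"older spaces, with the exit
pressure as its right hand side. The derivative of this map is invertible by a
sign argument for an ordinary differential equation.
\end{abstract}

\maketitle

\section{Introduction and main results}

When a supersonic stream in a nozzle meets a high exit pressure, it becomes
subsonic across a shock. The problem of finding this shock goes back to Courant
and Friedrichs \cite{CF}. Multidimensional results were obtained for potential
flows in \cite{ChenF,XY} and for the Euler system in \cite{Chen,CCF}, among many
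other works. In a flat nozzle a normal shock between constant states can be
translated freely, and its position after a perturbation has to be found from a
solvability condition \cite{FX}. In a divergent nozzle the geometry fixes the
position, and Li, Xin and Yin \cite{LXY09,LXY13} proved structural stability in
two dimensions.

Weng and Yang \cite{WY} showed that an external force can take over the role of
the geometry. Their result was extended to rectangular cylinders by Weng, Zhang
and Zhou \cite{WZZ} and to axisymmetric flows by Zhang \cite{Z}. Small forces
acting on constant states were treated recently in \cite{WY26}. These four
papers combine the deformation-curl decomposition of \cite{WX} with an
iteration scheme. Our purpose is to give a simpler proof of the main theorem of
\cite{WY}.

In the nozzle $L_0<x_1<L_1$, $|x_2|<1$, consider the steady isentropic Euler
system
\begin{equation}\label{euler}
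\operatorname{div}(\rho\mathbf u)=0,\qquad
\operatorname{div}(\rho\mathbf u\otimes\mathbf u)+\nabla P=\rho\nabla\Phi,
\end{equation}
where $\mathbf u=(u_1,u_2)$ and $P=\rho^\gamma$ with $\gamma>1$. As in
\cite{WY}, the force is smooth and axial, and it is not perturbed:
\begin{equation}\label{force}
\Phi=\Phi(x_1)\in C^\infty([L_0,L_1]),\qquad f:=\Phi'>0\ \text{ in }(L_0,L_1).
\end{equation}
The sound speed $c$, the enthalpy $h$ and the Bernoulli function $B$ are given
by
\[
c^2=\gamma\rho^{\gamma-1},\qquad h(\rho)=\frac{\gamma}{\gamma-1}\rho^{\gamma-1},
\qquad B=\frac12|\mathbf u|^2+h(\rho)-\Phi .
\]

We begin with the one-dimensional flows. Fix a supersonic state $(\rho_0,u_0)$
at $x_1=L_0$, with $\rho_0,u_0>0$, and let $J=\rho_0u_0$. A one-dimensional
flow satisfies
\begin{equation}\label{1d}
\rho u=J,\qquad (Ju+P)'=\rho f
\end{equation}
where it is smooth. Across a shock, $Ju+P$ is continuous and $P$ increases. The
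following lemma is from \cite{WY}; we include a proof to be self-contained.

\begin{lemma}\label{background}
There are $P_0>P_1>0$ such that each $P_e\in(P_1,P_0)$ is the exit pressure of
exactly one such flow with a single transonic shock $x_1=L_s\in(L_0,L_1)$.
\end{lemma}

\begin{proof}
Let $F(\rho)=J^2/\rho+\rho^\gamma$ and $G(\rho)=J^2/(2\rho^2)+h(\rho)$, so that
$F'=\rho G'=c^2-u^2$. Both functions decrease up to the sonic density $\rho_*$,
increase beyond it, and tend to infinity at $0$ and $\infty$. For smooth flows,
\eqref{1d} says that $G(\rho)-\Phi$ is constant. Since $\Phi$ increases, a
nonsonic state continues smoothly up to $L_1$ on its own side of $\rho_*$. In
particular $\rho_0$ gives a supersonic flow $\rho^-$ on $[L_0,L_1]$. Behind a
shock at $x_1=\ell$, the density is the unique $R(\ell)>\rho_*$ with
$F(R(\ell))=F(\rho^-(\ell))$. The resulting exit density $\rho_e(\ell)>\rho_*$
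satisfies
\[
\frac{d}{d\ell}G(\rho_e)=\frac{d}{d\ell}\big(G(R)-\Phi\big)
=\Big(\frac{\rho^-}{R}-1\Big)f<0,\qquad L_0<\ell<L_1 .
\]
So $\rho_e$ is strictly decreasing, and we take $P_i=\rho_e(L_i)^\gamma$.
\end{proof}

Fix $P_e\in(P_1,P_0)$ and call this flow the background solution. We write
$(\rho^-,u^-,P^-)$ for its supersonic part, which is defined on $[L_0,L_1]$. We
write $(\bar\rho,\bar u,\bar P)$ for its subsonic part, continued as a subsonic
solution of \eqref{1d} to an interval $[L_s-\delta_0,L_1]$, and $\bar c$,
$\bar B$ for its sound speed and its Bernoulli constant.

In the perturbed problem the flow ahead of the shock is still
$(\rho^-,u^-,P^-)$. The unknowns are a shock $x_1=\xi(x_2)$ and a solution
$(u_1,u_2,P)$ of \eqref{euler} in the closed region
\[
\Omega_\xi=\{(x_1,x_2):\ \xi(x_2)\le x_1\le L_1,\ |x_2|\le1\}.
\]
On the shock, with brackets denoting jumps, we require the Rankine--Hugoniot
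and entropy conditions
\begin{equation}\label{RH}
\begin{gathered}
{[\rho u_1]}=\xi'[\rho u_2],\qquad [\rho u_1^2+P]=\xi'[\rho u_1u_2],\\
{[\rho u_1u_2]}=\xi'[\rho u_2^2+P],\qquad P>P^- .
\end{gathered}
\end{equation}
On the walls and at the exit we require
\begin{equation}\label{BC}
u_2(x_1,\pm1)=0,\qquad P(L_1,x_2)=P_e+\epsilon P_{ex}(x_2).
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{force}. Let $\al\in(0,1)$, and let $P_{ex}\in C^{2,\al}([-1,1])$
satisfy $P_{ex}'(\pm1)=0$. There are positive constants $\epsilon_0,\delta,C$,
depending only on the background solution, $P_{ex}$ and $\al$, such that for
$0<\epsilon\le\epsilon_0$ the problem \eqref{euler}, \eqref{RH}, \eqref{BC} has
a solution which is subsonic in $\Omega_\xi$ and satisfies
\begin{enumerate}
\item[(i)] $\|\xi-L_s\|_{C^{3,\al}([-1,1])}\le C\epsilon$,
\item[(ii)] $\|(u_1,u_2,P)-(\bar u,0,\bar P)\|_{C^{2,\al}(\Omega_\xi)}\le C\epsilon$.
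\end{enumerate}
No other solution satisfies {\rm(i)} and {\rm(ii)}, or even the weaker bound
\begin{equation}\label{class}
\|\xi-L_s\|_{C^{2,\al}([-1,1])}
+\|(u_1,u_2,P)-(\bar u,0,\bar P)\|_{C^{1,\al}(\Omega_\xi)}\le\delta .
\end{equation}
\end{theorem}

Apart from the larger uniqueness class \eqref{class}, this is
\cite[Theorem 1.2]{WY}. In the proof given there, each step of the iteration
solves a transport equation, an ordinary differential equation for the shock,
and a non-local elliptic problem with a free constant. A second elliptic
problem recovers one derivative. The iteration is then shown to be bounded in a
high norm and contractive in a lower one.

Two norms are needed because $B$ is obtained by composing its values on the
shock with the unknown streamline map, and such a composition loses a
derivative when it is linearized. The usual Lagrangian coordinate removes this
composition but creates another one, since $P_{ex}$ must then be evaluated at
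an unknown height (see for instance \cite{Z}). Our main observation is that
both compositions disappear if \emph{each streamline is labelled by its height
at the exit}. The cost is one more unknown, the mass flux at the exit, and it
decouples in the linearized problem. We also use a potential for the transverse
momentum equation. It turns the exit condition into a Neumann condition and
integrates the equation for the shock slope exactly, so that no free constant
is left. The inverse function theorem then applies, and neither an iteration
scheme nor an estimate of a remainder term is needed.

Several ingredients are borrowed. Lagrangian coordinates were used for
transonic shocks in \cite{Chen,CCF,LXY13}, and in \cite{CCF} they reduce the
Euler system to one second order equation. Potentials for the momentum
equations are classical; see Martin \cite{M}. The flattening of the shock and
the reflection in the walls are as in \cite{WY}. Non-local elliptic equations
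like ours occur in \cite{LXY09,WY}, and their treatment by the Fredholm
alternative and Fourier series follows \cite{LY,LXY16}. For a potential flow
model, Bae and Feldman \cite{BF} used a weak implicit mapping theorem based on
Schauder's fixed point theorem. The only results that we use without proof are
the inverse function theorem, the Fredholm alternative, and the solvability of
the oblique derivative problem in a smooth domain.

Section 2 introduces the new variables and states the reformulated theorem.
Section 3 computes and inverts the linearized problem. The proofs are completed
in Section 4.

\section{Reformulation of the problem}

Throughout, $k\in\{1,2\}$. The case $k=2$ will give existence and the case
$k=1$ uniqueness. All flows and shocks considered are close to the background.
Hence $\rho,u_1>0$, the flow is subsonic, and the entropy condition holds
automatically. Substituting the first equation of \eqref{RH} into the other two
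puts the jump conditions in the form
\begin{equation}\label{RH2}
\rho(u_1-\xi'u_2)=J,\qquad Ju_1+P=Ju^-+P^-,\qquad Ju_2=(P-P^-)\xi' .
\end{equation}

We shall use coordinates $(x,y)$ in which $x_1=x$, the streamline with label
$y$ is $x_2=Y(x,y)$, and the shock is $x=\sigma(y)$. This streamline leaves the
shock at the height
\[
\kappa(y)=Y(\sigma(y),y).
\]

\begin{lemma}\label{diffeo}
Let $\sigma\in C^{k+1,\al}([-1,1])$ with $\sigma<L_1$, and let
$Y\in C^{k+1,\al}(\Omega_\sigma)$ satisfy $Y(x,\pm1)=\pm1$, $Y_y>0$ and
$\kappa'>0$. Then $(x,y)\mapsto(x,Y(x,y))$ is a $C^{k+1,\al}$ diffeomorphism of
$\Omega_\sigma$ onto $\Omega_\xi$, where $\xi=\sigma\circ\kappa^{-1}$.
\end{lemma}

\begin{proof}
Fix $x\le L_1$. The function $\kappa$ is an increasing diffeomorphism of
$[-1,1]$, and it carries the components of $\{\sigma\le x\}$ onto those of
$\{\xi\le x\}$. At an endpoint of a component of $\{\sigma\le x\}$ we have
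$\sigma(y)=x$ or $y=\pm1$, and so $Y(x,y)=\kappa(y)$. The strictly increasing
function $Y(x,\cdot)$ therefore has the same image as $\kappa$ on each
component. Thus the map is a bijection, and its Jacobian is $Y_y>0$.
\end{proof}

\begin{lemma}\label{dictionary}
Let $Y$ be as in Lemma \ref{diffeo}, let $(u_1,u_2,P)$ be of class $C^1$, and
suppose that for some function $j(y)>0$,
\begin{equation}\label{label}
j(y)\,dy=\rho u_1\,dx_2-\rho u_2\,dx_1,\quad\text{that is,}\quad
dY=\frac{u_2}{u_1}\,dx+\frac{j}{\rho u_1}\,dy .
\end{equation}
Then the Euler system \eqref{euler} is equivalent to
\begin{equation}\label{eulerL}
\p_xB=0,\qquad j\,\p_xu_2+\p_yP=0\qquad\text{in }\Omega_\sigma,
\end{equation}
and the jump conditions \eqref{RH2} are equivalent to
\begin{equation}\label{RHL}
\kappa'=j/J,\qquad Ju_1+P=Ju^-+P^-,\qquad ju_2=(P-P^-)\sigma' .
\end{equation}
\end{lemma}

\begin{proof}
The form $j(y)\,dy$ is exact, so \eqref{label} gives
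$\operatorname{div}(\rho\mathbf u)=0$. The momentum equation then reads
$\rho(\mathbf u\cdot\nabla)\mathbf u+\nabla P=\rho\nabla\Phi$. Since $u_1>0$,
it is equivalent to its second component together with its scalar product with
$\mathbf u$, which is $\rho\,\mathbf u\cdot\nabla B=0$. By \eqref{label},
$\mathbf u\cdot\nabla=u_1\p_x$ and $\p_{x_2}=(\rho u_1/j)\p_y$, so these two
equations are \eqref{eulerL}. Along the shock, \eqref{label} gives
$j=\rho(u_1-\xi'u_2)\kappa'$, and $\sigma'=\xi'\kappa'$. This turns \eqref{RH2}
into \eqref{RHL} and conversely.
\end{proof}

The equations \eqref{eulerL} say that $B=B(y)$ and that
$(P-\bar P(x))\,dx-ju_2\,dy=d\varphi$ for some function $\varphi$. We therefore
take $\varphi(x,y)$, $\sigma(y)$, $B(y)$, $j(y)$ as the unknowns, and define
the flow by
\begin{equation}\label{state}
\begin{gathered}
P=\bar P(x)+\varphi_x,\qquad \rho=P^{1/\gamma},\qquad u_2=-\varphi_y/j,\\
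u_1=\sqrt{2\big(B+\Phi(x)-h(\rho)\big)-u_2^2}.
\end{gathered}
\end{equation}
With the abbreviations
\[
q=\frac{j}{\rho u_1}-\frac jJ,\qquad \theta=\frac{u_2}{u_1},
\]
the problem to be solved is
\begin{subequations}\label{P}
\begin{align}
\p_xq-\p_y\theta&=0&&\text{in }\Omega_\sigma,\label{Pa}\\
q+\sigma'\theta&=0&&\text{on }x=\sigma(y),\label{Pb}\\
Ju_1+P-Ju^--P^-&=0&&\text{on }x=\sigma(y),\label{Pc}\\
\varphi+\int_{L_s}^{\sigma}(\bar P-P^-)\,dx&=0&&\text{on }x=\sigma(y),\label{Pd}\\
j-\rho u_1&=0&&\text{on }x=L_1,\label{Pe}\\
\varphi_x&=\epsilon P_{ex}(y)&&\text{on }x=L_1.\label{Pf}
\end{align}
\end{subequations}
Equation \eqref{Pa} says that the form $\theta\,dx+(q+j/J)\,dy$ prescribed for
$dY$ in \eqref{label} is closed. Equations \eqref{Pb}, \eqref{Pc} and the
derivative of \eqref{Pd} along the shock are the three conditions \eqref{RHL}.
Equation \eqref{Pe} says that $Y_y(L_1,y)=1$, which is our choice of labels.

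It remains to build in the walls and to fix the domain. Let
$\T=\mathbb R/4\mathbb Z$ and $Q=[L_s,L_1]\times\T$. Call a function on $\T$ or
$Q$ \emph{even} if it is invariant under $y\mapsto2-y$, and \emph{odd} if it
changes sign. By periodicity the same then holds for $y\mapsto-2-y$, so odd
functions vanish at $y=\pm1$. Let $\Cev{n}$ be the space of even $C^{n,\al}$
functions. For $n=1,2$, a $C^{n,\al}$ function on $|y|\le1$ whose
$y$-derivative vanishes at $y=\pm1$ extends by reflection to an element of
$\Cev{n}$ of comparable norm. In particular $P_{ex}\in\Cev{2}(\T)$. We pose
\eqref{P} for all $y\in\T$, and substitute
\[
x=X(t,y)=t+\frac{L_1-t}{L_1-L_s}\big(\sigma(y)-L_s\big),\qquad
w(t,y)=\varphi(X(t,y),y)
\]
for $(t,y)\in Q$. In \eqref{state} and \eqref{P} this replaces $x$, $\p_x$,
$\p_y$ by
\[
X,\qquad D_1=X_t^{-1}\p_t,\qquad D_2=\p_y-X_yD_1,
\]
and the shock becomes $t=L_s$. The unknown is now $U=(w,\sigma,B,j)$, in the
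space
\[
\cX_k=\Cev{k+1}(Q)\times\Cev{k+1}(\T)\times\Cev{k}(\T)\times\Cev{k}(\T),
\]
and the background solution is $\bar U=(0,L_s,\bar B,J)$. We shall deduce
Theorem \ref{main} from the following statement.

\begin{theorem}\label{fixed}
There are $r,\epsilon_0,C>0$ such that, for $k=1,2$ and
$0<\epsilon\le\epsilon_0$, problem \eqref{P} has exactly one solution
$U\in\cX_k$ with $\|U-\bar U\|_{\cX_k}<r$. This solution satisfies
$\|U-\bar U\|_{\cX_k}\le C\epsilon$.
\end{theorem}

\section{The nonlinear map and the linear system}

We first write \eqref{P} as an equation for a smooth map and compute the
derivative of that map. We then invert the derivative by reducing it to a
scalar non-local equation.

\subsection{Linearization}
Let $\cF(U)$ be the list of the six left hand sides of \eqref{P}, written in
the variables $(t,y)$. Then $\cF(\bar U)=0$, and \eqref{P} reads
\begin{equation}\label{FU}
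\cF(U)=(0,0,0,0,0,\epsilon P_{ex}).
\end{equation}
For $U$ near $\bar U$ in $\cX_k$, the function $X$ is even, of class
$C^{k+1,\al}$, and takes values in $[L_s-\delta_0,L_1]$. The operator $D_1$
preserves parity and $D_2$ reverses it. So $P,\rho,u_1,q$ are even,
$u_2,\theta,\sigma'$ are odd, and all of them are of class $C^{k,\al}$. Hence
$\cF$ takes values in
\[
\cY_k=\Cev{k-1}(Q)\times\Cev{k}(\T)^2\times\Cev{k+1}(\T)\times\Cev{k}(\T)^2 .
\]
Moreover, \emph{$\cF$ is a smooth map from a neighbourhood of $\bar U$ in
$\cX_k$ to $\cY_k$}. Indeed, it is built from derivatives, traces, products and
substitutions $v\mapsto H(v)$ into fixed smooth functions $H$. Such a
substitution is smooth on $C^{n,\al}$ by Taylor's formula, because $C^{n,\al}$
is a Banach algebra.

We differentiate at $\bar U$ in the direction
$(\dot w,\dot\sigma,\dot B,\dot\jmath)$. The six quantities
\begin{equation}\label{diff}
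P-\bar P(X),\quad \rho-\bar\rho(X),\quad u_1-\bar u(X),\quad u_2,\quad q,\quad\theta
\end{equation}
vanish when $w=0$ and $B=\bar B$, whatever $\sigma$ and $j$ are. Their
derivatives $\dot P,\dot\rho,\dot u_1,\dot u_2,\dot q,\dot\theta$ can therefore
be computed with $\sigma=L_s$ and $j=J$ held fixed. From \eqref{state},
\begin{equation}\label{dots}
\dot P=\bar c^2\dot\rho=\dot w_t,\qquad \dot u_2=-\dot w_y/J,\qquad
J\dot u_1+\dot P=\bar\rho\dot B .
\end{equation}
Consequently
\[
\dot q=-\frac{\dot\rho}{\bar\rho}-\frac{\dot u_1}{\bar u}=a\dot w_t-m\dot B,
\qquad \dot\theta=-b\dot w_y,
\]
where
\[
a(t)=\frac1{\bar\rho}\Big(\frac1{\bar u^2}-\frac1{\bar c^2}\Big),\qquad
b(t)=\frac1{J\bar u},\qquad m(t)=\frac1{\bar u^2}.
\]
These coefficients are smooth, and they are positive since $0<\bar u<\bar c$.

Because $q=\theta=\sigma'=0$ at $\bar U$, neither the coefficients of $D_1,D_2$
in \eqref{Pa} nor the product $\sigma'\theta$ in \eqref{Pb} contributes to the
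derivative. By \eqref{1d} and the jump condition of the background, the left
hand side of \eqref{Pc} equals
\[
J\big(u_1-\bar u(\sigma)\big)+\big(P-\bar P(\sigma)\big)
+\int_{L_s}^\sigma(\bar\rho-\rho^-)f\,dx,
\]
and its derivative is read off from \eqref{dots}. Thus the equation
$\cF'(\bar U)(\dot w,\dot\sigma,\dot B,\dot\jmath)=(g_1,\dots,g_6)$ is the
system
\begin{subequations}\label{L}
\begin{align}
\p_t(a\dot w_t-m\dot B)+b\dot w_{yy}&=g_1&&\text{in }Q,\label{La}\\
a\dot w_t-m\dot B&=g_2&&\text{on }t=L_s,\label{Lb}\\
\bar\rho\dot B+(\bar\rho-\rho^-)f\dot\sigma&=g_3&&\text{on }t=L_s,\label{Lc}\\
\dot w+(\bar P-P^-)\dot\sigma&=g_4&&\text{on }t=L_s,\label{Ld}\\
\dot\jmath+J(a\dot w_t-m\dot B)&=g_5&&\text{on }t=L_1,\label{Le}\\
\dot w_t&=g_6&&\text{on }t=L_1.\label{Lf}
\end{align}
\end{subequations}

\subsection{A non-local elliptic equation}
The external force enters through the sign of the constant
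\[
\mu=\frac{(\bar\rho-\rho^-)f}{\bar\rho\,(\bar P-P^-)}(L_s)>0 .
\]

\begin{lemma}\label{nonlocal}
The operator
\[
\cL v=\Big((av_t)_t+bv_{yy}-\mu m'(t)\,v(L_s,y),\ \
(av_t-\mu mv)|_{t=L_s},\ \ v_t|_{t=L_1}\Big)
\]
is an isomorphism from $\Cev{k+1}(Q)$ onto $\Cev{k-1}(Q)\times\Cev{k}(\T)^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: Fredholm property.} We use the following case of
\cite[Theorem 6.31]{GT}. On a smooth bounded domain, consider a uniformly
elliptic equation with smooth coefficients and no zeroth order term, with a
boundary condition that prescribes $v+\beta\cdot\nabla v$ for a smooth,
strictly outward vector field $\beta$. This problem has a unique $C^{2,\al}$
solution for every $C^\al$ right hand side and all $C^{1,\al}$ boundary data.

Since $Q$ is diffeomorphic to a closed annulus, it follows that
\[
\cL_0v=\big((av_t)_t+bv_{yy},\ (av_t-v)|_{t=L_s},\ (v_t+v)|_{t=L_1}\big)
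\]
is an isomorphism from $C^{k+1,\al}(Q)$ onto
$C^{k-1,\al}(Q)\times C^{k,\al}(\T)^2$ for $k=1$. The same holds for $k=2$: as
$\cL_0$ commutes with translations in $y$, difference quotients give
$v_y\in C^{2,\al}$, and then the equation gives $v_{tt}\in C^{1,\al}$. By
uniqueness, even data have even solutions. The operator $\cL-\cL_0$ involves
only the boundary values of $v$, and the trace map
$C^{k+1,\al}(Q)\to C^{k,\al}(\p Q)$ is compact. By the Fredholm alternative it
suffices to show that $\cL$ is injective.

\emph{Step 2: Injectivity.} Let $\cL v=0$. For an integer $n\ge0$ put
$\lambda=n\pi/2$ and
\[
V(t)=\int_\T v(t,y)\cos\big(\lambda(y-1)\big)\,dy .
\]
Then $V'(L_1)=0$. Integrating the equation from $L_s$ to $t$ and using the
boundary condition at $L_s$, we obtain
\begin{equation}\label{ode}
a(t)V'(t)=\mu\,m(t)V(L_s)+\lambda^2\int_{L_s}^tb(\tau)V(\tau)\,d\tau .
\end{equation}
Suppose that $V(L_s)>0$. By \eqref{ode}, $V'>0$ as long as $V$ remains
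positive. Hence $V$ and $V'$ are positive on $[L_s,L_1]$, which contradicts
$V'(L_1)=0$. The same argument applies to $-V$, so $V(L_s)=0$. Now \eqref{ode}
gives $V'(L_s)=0$ and $(aV')'=\lambda^2bV$, so $V\equiv0$. All Fourier
coefficients of the even function $v(t,\cdot)$ thus vanish, and $v=0$.
\end{proof}

\begin{proposition}\label{iso}
The derivative $\cF'(\bar U):\cX_k\to\cY_k$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $(g_1,\dots,g_6)\in\cY_k$. For any $\dot w\in\Cev{k+1}(Q)$, the equations
\eqref{Ld}, \eqref{Lc}, \eqref{Le} determine in turn
$\dot\sigma\in\Cev{k+1}(\T)$, $\dot B\in\Cev{k}(\T)$ and
$\dot\jmath\in\Cev{k}(\T)$. In particular
\[
\dot B=\mu\,\dot w(L_s,\cdot)+g_0,\qquad g_0=g_3/\bar\rho(L_s)-\mu g_4 .
\]
The other three equations of \eqref{L} then become
\[
\cL\dot w=\big(g_1+m'g_0,\ g_2+m(L_s)g_0,\ g_6\big),
\]
which has exactly one solution by Lemma \ref{nonlocal}.
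\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{fixed}]
By Proposition \ref{iso} and the inverse function theorem, $\cF$ maps every
sufficiently small ball about $\bar U$ in $\cX_k$ bijectively onto a
neighbourhood of $0$ in $\cY_k$, with a Lipschitz inverse. The right hand side
of \eqref{FU} is $O(\epsilon)$ in $\cY_k$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: Existence.} Take the solution $U$ of Theorem \ref{fixed} with
$k=2$, define the flow by \eqref{state}, and restrict it to $|y|\le1$. Since
$u_2$ is odd, it vanishes on the walls. By \eqref{Pa}, there is a function
$Y\in C^{3,\al}(\Omega_\sigma)$ satisfying \eqref{label} and $Y(L_1,-1)=-1$. By
\eqref{Pe}, $Y(L_1,y)=y$. On the walls $Y_x=\theta=0$, so $Y(x,\pm1)=\pm1$. By
\eqref{Pb}, $\kappa'=j/J>0$. Thus Lemmas \ref{diffeo} and \ref{dictionary}
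apply. The equations \eqref{eulerL} hold by \eqref{state}, and \eqref{RHL}
holds by \eqref{Pb}--\eqref{Pd}. We obtain a solution of \eqref{euler} and
\eqref{RH} in $\Omega_\xi$, where $\xi=\sigma\circ\kappa^{-1}$. Since $x_2=y$
at the exit, \eqref{Pf} is the pressure condition in \eqref{BC}.

The function $\sigma-L_s$ is $O(\epsilon)$ in $C^{3,\al}$. The quantities
\eqref{diff} are $O(\epsilon)$ in $C^{2,\al}(Q)$, since they depend smoothly on
$U$ and vanish at $\bar U$. It follows from \eqref{label} that $\kappa$ and the
map $(t,y)\mapsto(x_1,x_2)$ differ from the identity by $O(\epsilon)$ in
$C^{3,\al}$. Composing with their inverses, and recalling that $X=x_1$, we get
(i) and (ii).

\emph{Step 2: Uniqueness.} Consider any solution satisfying \eqref{class}, with
$\delta$ small. Let $\psi\in C^{2,\al}(\Omega_\xi)$ be its stream function,
$d\psi=\rho u_1\,dx_2-\rho u_2\,dx_1$. By \eqref{RH2} and \eqref{BC}, we can
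normalize it so that $\psi=Jx_2$ on the shock and on the walls. Lemma
\ref{diffeo}, applied to $\psi/J$, shows that $(x_1,\psi/J)$ is a
diffeomorphism of $\Omega_\xi$ onto itself. Put
\[
\Psi=\psi(L_1,\cdot),\qquad j=\Psi',\qquad y=\Psi^{-1}(\psi),\qquad
\sigma=\xi\circ(\Psi/J).
\]
Then $(x_1,x_2)\mapsto(x_1,y)$ is a diffeomorphism of $\Omega_\xi$ onto
$\Omega_\sigma$ which differs from the identity by $O(\delta)$ in $C^{2,\al}$.
It satisfies \eqref{label}, and $y=x_2$ at the exit. By Lemma \ref{dictionary},
the flow has the form \eqref{state} with $B=B(y)$, and the left hand side of
\eqref{Pd} is constant. We choose the additive constant in $\varphi$ to make it
zero. Then $U=(w,\sigma,B,j)$ solves \eqref{P} for $|y|\le1$, and $U-\bar U$ is
$O(\delta)$ in $C^{2,\al}\times C^{2,\al}\times C^{1,\al}\times C^{1,\al}$.

We check that $U$ can be reflected. On the walls $u_2=0$, so $\varphi_y=0$ and
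$\p_yP=\varphi_{xy}=0$ there, and $\sigma'(\pm1)=0$ by \eqref{RHL}. Hence
\[
w_y=0\quad\text{and}\quad B'(\pm1)=u_1\p_yu_1\qquad\text{on }y=\pm1 .
\]
Differentiating \eqref{Pc} along the shock gives $\p_yu_1=0$ at the two ends of
the shock. Therefore $B'(\pm1)=0$, so $\p_yu_1=0$ along the whole of each wall,
and \eqref{Pe} gives $j'(\pm1)=0$.

The even extension of $U$ thus belongs to $\cX_1$, solves \eqref{P}, and lies
within $O(\delta)$ of $\bar U$. Fix $\delta$ so small that this distance is
less than $r$. Then $U$ is the unique solution given by Theorem \ref{fixed}
with $k=1$. In turn, $U$ determines the flow and the shock through
\eqref{state}, \eqref{label} and $Y(L_1,y)=y$. Finally, we decrease
$\epsilon_0$ so that (i) and (ii) imply \eqref{class}.
\end{proof}

\begin{remark}
Once the background solution is given, the sign of $f$ is used only through
$\mu>0$. Theorem \ref{main} therefore holds for every one-dimensional transonic
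shock solution, nonsonic on both sides, for which $f(L_s)>0$, whatever the sign
of the force elsewhere.
\end{remark}

\end{document}
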